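\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\Large Cosmological fluctuations: Classical Imitation of the Vacuum and a Test for $\hbar$ in the Trispectrum}

\vspace{0.6cm}

\textbf{Abstract}
\end{center}

The primordial fluctuations are usually attributed to the quantum vacuum, but a classical Gaussian ensemble can give the same power spectrum. It has been argued that the bispectrum separates the two, because local classical evolution should always produce poles at folded momenta. We show that it need not. For any local interaction we construct a local classical theory, with one unobserved field and Gaussian initial data, whose tree level bispectrum and higher contact correlators have exactly the Bunch-Davies form, for any unit of action. We then show that the imitation must fail at the next order. We derive an inequality between definite parts of the tree level bispectrum and trispectrum. It holds for every local deterministic evolution, Hamiltonian or not, of any finite number of fields that start out massless in a scale invariant Gaussian state, and our example saturates it. The vacuum violates it by a term proportional to $\hbar^{2}$, even when the interaction lasts for a finite time, in which case neither theory has folded poles.

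\vfill
\eject

\section{Introduction}

According to the standard theory, the structure that we see in the universe grew out of the zero point motion of a scalar field during inflation. What is measured, however, is a set of correlation functions of one commuting variable, the curvature perturbation $\zeta$, and these are the moments of an ordinary probability distribution. It is therefore not obvious that the data can say anything about Planck's constant\footnote{A Bell experiment can be performed and recorded during inflation in a model designed for the purpose \cite{Maldacena}. Our concern is with ordinary interactions and low order correlators.}.

De Alwis \cite{deAlwis} put the question in a concrete form. He replaced the Bunch-Davies vacuum by a classical Gaussian ensemble and evolved it with Hamilton's equations. The width of the ensemble is set by a unit of action $\cA$, for instance the string theoretic unit $l_{s}^{2}/\kappa^{2}$. He concluded that $\cA=\hbar$ reproduces the quantum correlators, and that parameters such as $f_{NL}$ depend on $\cA$ only through loops. In this paper we determine how far such an equivalence can be taken when the classical theory is allowed to have fields and interactions of its own.

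\subsection{Quantum vacuum or classical ensemble}

If the two theories are given the same Hamiltonian, the equivalence fails already at tree level. The quantum bispectrum contains a term with three retarded propagators which the classical calculation lacks\footnote{See \cite{MeulenSmit} for the diagrammatic form of the classical approximation, and \cite{GreenPorto,Launay,Ballesteros} for explicit comparisons.}. Green and Porto \cite{GreenPorto} observed that without this term the bispectrum has poles at the folded configurations $k_{1}=k_{2}+k_{3}$. They argued that no local and causal classical theory can remove these poles, so that a non-zero bispectrum without them would identify the quantum vacuum. The argument was related to flat space scattering in \cite{GreenHuang}. Recently Green, Gupta and Zhang \cite{GGZ} extended it to general closed systems. They start from two conditions: the two point functions of the observables agree, and the higher correlators come from a local interaction Hamiltonian. On the other hand it was shown in \cite{Ballesteros} that classical evolution over a finite time produces no folded poles at all.

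Two questions are thus left open. Can unobserved classical fields supply the missing term? And if they can, is there a test which is proof against them, and which does not depend on poles?

\subsection{Hidden fields and the trispectrum}

The answer to the first question is yes. In section \ref{sec:mimic} we give a formula that turns any local quantum interaction into a local classical one, with a single extra field and the same contact correlators. The initial data are Gaussian and the propagation is causal. The folded pole criterion is therefore not valid as a statement about the bispectrum, and the conclusion of \cite{deAlwis} for $f_{NL}$ is recovered in an enlarged theory.

The answer to the second question is also yes. In section \ref{sec:ineq} we derive the inequality \eqref{eq:main} between the bispectrum and the trispectrum. It requires the initial state to be Gaussian and scale invariant, with integer scaling dimensions. Of the later deterministic evolution it requires only locality. In section \ref{sec:compare} we show that the vacuum violates the inequality, that its constant cannot be improved, and that it implies a corrected folded pole criterion. We also show by an example that the assumption about the state cannot be dropped.

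Two ingredients of the derivation are known. One is the use of the Cauchy-Schwarz inequality to bound the trispectrum, as in the Suyama-Yamaguchi inequality and its extensions \cite{SY,Assassi,Positivity}. That inequality holds for any probability distribution, and so cannot tell a quantum from a classical origin. The other is the fact that retarded propagators are analytic in the momenta, so that the discontinuity of an exchange diagram factorizes. This underlies the cosmological cutting rules \cite{Goodhew,EmaMukaida,Das}. What is new here, as far as we know, is the imitating theory and a bound which classical hidden fields obey and the vacuum does not.

\subsection{Units and conventions}

We set $c=1$ and keep $\hbar$, which has the same dimensions as $\cA$. The metric is $a^{2}(\tau)(-d\tau^{2}+d\bx^{2})$, with $a=-1/H\tau$ in de Sitter space. Dots and primes on fields denote derivatives with respect to proper and conformal time. A prime on a correlator removes the factor $(2\pi)^{3}\delta^{3}(\sum\bk_{j})$. All correlators are connected and, except in section \ref{sec:noise}, evaluated at tree level. The two, three and four point functions are $P$, $B$ and $T$, and the $n$ point function is $B_{n}$. We write $k_{j}=|\bk_{j}|$, $k_{T}=\sum_{j}k_{j}$, $\bs=\bk_{1}+\bk_{2}$, $s=|\bs|$, $t=|\bk_{1}+\bk_{3}|$ and $u=|\bk_{1}+\bk_{4}|$. In the examples $\zeta$ is a constant multiple of a field $\phi$, and we set the constant to one.

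\section{Inflationary fluctuations}

\subsection{Review}

Consider a field with the free action and mode expansion
\begin{equation}
S_{0}[\phi]=\frac{1}{2}\int d\tau d^{3}x\,a^{2}\left(\phi'^{2}-(\nabla\phi)^{2}\right),\qquad\phi_{\bk}=\varphi_{k}b_{\bk}+\varphi_{k}^{*}b_{-\bk}^{*},\label{eq:free}
\end{equation}
where $a^{2}(\varphi_{k}\varphi_{k}^{*\prime}-\varphi_{k}^{*}\varphi_{k}')=i$. In de Sitter space $\varphi_{k}=H(1+ik\tau)e^{-ik\tau}/\sqrt{2k^{3}}$. In the quantum theory $b^{*}$ stands for $b^{\dagger}$, and the vacuum has $\langle bb^{\dagger}\rangle'=\hbar$ and $\langle b^{\dagger}b\rangle=0$. In the classical ensemble the $b$'s are Gaussian random numbers with
\begin{equation}
\langle b_{\bk}b_{\bk}^{*}\rangle'=\cA/2,\qquad\langle bb\rangle=0,\label{eq:ensemble}
\end{equation}
so that the power spectra agree when $\cA=\hbar$. Let $\tau_{f}$ be the time of observation and define
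\begin{equation}
w_{k}(\tau)=\varphi_{k}(\tau)\varphi_{k}^{*}(\tau_{f}),\qquad G_{k}(\tau)=2\,{\rm Im}\,w_{k}(\tau).\label{eq:wG}
\end{equation}
$G_{k}$ is the retarded Green function from $\tau$ to $\tau_{f}$. It contains neither $\hbar$ nor $\cA$.

Let $S_{{\rm int}}[\phi]=V(\phi,\ldots,\phi)/n!$ be a real local interaction of degree $n$, with $V$ symmetric and multilinear. It may be built from $\phi$, $\phi'$ and their gradients, with time dependent couplings. By $V(h_{1},\ldots,h_{n})$ we mean its value on the functions $h_{j}(\tau)e^{-i\bk_{j}\cdot\bx}$, with the delta function removed and the time integral taken up to $\tau_{f}$. To first order the expectation value of an operator $O$ changes by $(i/\hbar)\langle[O,S_{{\rm int}}]\rangle$ \cite{Weinberg}, so the vacuum contact correlator is
\begin{equation}
B_{n}^{{\rm vac}}=i\hbar^{n-1}\left[V(w_{1}^{*},\ldots,w_{n}^{*})-V(w_{1},\ldots,w_{n})\right].\label{eq:vacn}
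\end{equation}
In a general Gaussian state $\hbar w$ and $\hbar w^{*}$ are replaced by $W^{\pm}=F\pm\frac{i}{2}\hbar G$, where $F$ is the symmetrized two point function. For $n=3$ this gives
\begin{equation}
B=V(G_{1},F_{2},F_{3})+V(F_{1},G_{2},F_{3})+V(F_{1},F_{2},G_{3})-\frac{\hbar^{2}}{4}V(G_{1},G_{2},G_{3}).\label{eq:keldysh}
\end{equation}
Classical evolution with the same action gives only the first three terms.

Our running example is the Lagrangian $\lambda\dot{\phi}^{3}/3!$ in de Sitter space with $\tau_{f}=0$. Here $V=\int d\tau\,\lambda a\,h_{1}'h_{2}'h_{3}'$ and $w_{k}'=H^{2}\tau e^{-ik\tau}/2k$. For constant $\lambda$, switched on adiabatically in the infinite past,
\begin{equation}
B^{{\rm vac}}=\frac{\lambda\hbar^{2}H^{5}}{2k_{1}k_{2}k_{3}k_{T}^{3}},\qquad B^{{\rm cl}}=\frac{\lambda\cA^{2}H^{5}}{8k_{1}k_{2}k_{3}}\left[\frac{3}{k_{T}^{3}}+\sum_{j}\frac{1}{(k_{T}-2k_{j})^{3}}\right].\label{eq:example}
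\end{equation}
The last three terms are the folded poles of \cite{GreenPorto}.

\subsection{Even and odd parts\label{sec:parity}}

A correlator depends on the Cartesian components of the momenta both directly and through square roots such as $k_{1}$ and $s$. We call a function \emph{single valued} if it extends to a single valued analytic function of the complex Cartesian components, away from finitely many algebraic hypersurfaces. Thus $\cos k\tau$, $\sin k\tau/k$ and $1/k^{2}$ are single valued, while $1/k^{3}$ is not.

The bispectra we shall meet are polynomials in $k_{1},k_{2},k_{3}$ with single valued coefficients. The trispectra are polynomials of the same kind in $k_{1},\ldots,k_{4},s,t,u$. The squares of these magnitudes are distinct irreducible polynomials in the independent Cartesian components. Analytic continuation around a generic zero of one of them therefore reverses the sign of that magnitude and of no other. It follows that the parts of a correlator which are even or odd in each magnitude are fixed uniquely by its values at physical momenta. They do not depend on the theory that produced it.

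We need three such parts:
\begin{itemize}
\item $P_{-}$ is the part of $P$ that is odd in $k$. For a scale invariant spectrum $P_{-}=P$.
\item $B_{+}$ is the part of $B$ that is even in each of $k_{1},k_{2},k_{3}$.
\item $\cT$ is the part of $T$ that is odd in $s$ and even in all the other magnitudes.
\end{itemize}
For a triangle $\bk_{1}+\bk_{2}+\bk_{3}=0$ we write $\cT_{ij}=\cT(\bk_{i},\bk_{j},-\bk_{i},-\bk_{j})$, where the part is taken before the momenta are identified.

\section{A classical theory with the vacuum bispectrum\label{sec:mimic}}

To supply the last term of \eqref{eq:keldysh} we need a classical field whose \emph{correlation} with $\phi(\tau_{f})$ is proportional to the \emph{response} function $G$. Introduce a second real field $\sigma$ with the same free action. Give it the same random amplitudes \eqref{eq:ensemble} as $\phi$, shifted by a quarter period:
\begin{equation}
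\sigma_{\bk}=i\varphi_{k}b_{\bk}-i\varphi_{k}^{*}b_{-\bk}^{*}.\label{eq:sigma}
\end{equation}
This is a homogeneous and isotropic Gaussian ensemble for the pair $(\phi,\sigma)$. Take the action to be
\begin{equation}
S=S_{0}[\phi]+S_{0}[\sigma]+\frac{1}{2}\int_{-1}^{1}dy\,S_{{\rm int}}[\phi+iy\sigma].\label{eq:mimic}
\end{equation}
The integral over the number $y$ removes the odd powers of $i\sigma$ and supplies numerical coefficients for the even ones. So \eqref{eq:mimic} is real and local, and both kinetic terms have the usual sign. Only $\phi$ is observed.

To first order in the coupling, one of the $n$ external fields is evolved with the retarded Green function and the other $n-1$ are contracted with the vertex. From \eqref{eq:free}, \eqref{eq:ensemble} and \eqref{eq:sigma} each contraction is
\begin{equation}
\langle(\phi+iy\sigma)_{-\bk}(\tau)\,\phi_{\bk}(\tau_{f})\rangle'=\cA h_{k}^{y}(\tau),\qquad h^{y}=\frac{1-y}{2}\,w+\frac{1+y}{2}\,w^{*}.
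\end{equation}
By \eqref{eq:wG} we have $G=2i\,\partial h^{y}/\partial y$. The sum over the choice of the evolved leg is therefore a total derivative:
\begin{eqnarray}
B_{n} & = & \frac{\cA^{n-1}}{2}\int_{-1}^{1}dy\sum_{j=1}^{n}V(h_{1}^{y},\ldots,G_{j},\ldots,h_{n}^{y})\nonumber \\
 & = & i\cA^{n-1}\int_{-1}^{1}dy\,\frac{\partial}{\partial y}V(h_{1}^{y},\ldots,h_{n}^{y})=\left(\frac{\cA}{\hbar}\right)^{n-1}B_{n}^{{\rm vac}}.\label{eq:mimicresult}
\end{eqnarray}
In the last step we used $h^{1}=w^{*}$, $h^{-1}=w$ and \eqref{eq:vacn}. Also $P=(\cA/\hbar)P^{{\rm vac}}$.

Thus \emph{for every local interaction and every $\cA$, the classical theory \eqref{eq:sigma}, \eqref{eq:mimic} has the same tree level ratios $B_{n}/P^{n-1}$ as the quantum vacuum, to first order in the coupling and for all momenta.} The equality holds under the time integral. It is therefore valid on any FRW background, at any $\tau_{f}$, and for any switching of the coupling common to the two theories.

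In the running example the interaction is simply
\begin{equation}
\frac{\lambda}{3!}\left(\dot{\phi}^{3}-\dot{\phi}\,\dot{\sigma}^{2}\right).\label{eq:mimicexample}
\end{equation}
One can check the result directly. Up to a common factor, the first term gives the integrand $\sin k_{1}\tau\cos k_{2}\tau\cos k_{3}\tau$ and its two permutations. The second gives $-\frac{1}{3}\sin k_{1}\tau\sin k_{2}\tau\sin k_{3}\tau$ three times. The sum is $\sin k_{T}\tau$, and no folded pole arises.

The ensemble \eqref{eq:sigma} is not itself new. The complex field $\phi+i\sigma$ contains only one sign of the frequency, and this is the state considered in section 3 of \cite{GreenPorto}. There the vacuum bispectrum was obtained by using an acausal Green function, and it was argued that a causal one brings the poles back. This is true of each choice of the evolved leg separately. For the couplings \eqref{eq:mimic}, however, the poles cancel in the sum.

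\section{An inequality for classical evolution\label{sec:ineq}}

One might expect that with more hidden fields the construction could be continued to the trispectrum. We now derive the obstruction.

\subsection{Locality and the initial state}

Let the solution be determined by finitely many real random fields $X^{I}(\bx)$, which may be components of scalars, vectors or tensors. Expand the observable in these data,
\begin{equation}
\zeta_{\bk}=e_{I}(\bk)X_{\bk}^{I}+\frac{1}{2}\int Q_{IJ}(\bp,\bq)X_{\bp}^{I}X_{\bq}^{J}+\frac{1}{6}\int Q_{IJL}(\bp,\bq,\br)X_{\bp}^{I}X_{\bq}^{J}X_{\br}^{L}+\ldots.\label{eq:expansion}
\end{equation}
The integrals run over momenta that add up to $\bk$, with measure $d^{3}p/(2\pi)^{3}$ for each independent one, and the kernels are symmetric. Since $\zeta$ is real, reversing all the momenta in a kernel conjugates it. We make two assumptions.

\begin{description}
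\item[(L)] The kernels $e$ and $Q$ are single valued.
\item[(G)] The $X^{I}$ are Gaussian with zero mean. The covariance $C^{IJ}(\bk)=\langle X_{\bk}^{I}X_{-\bk}^{J}\rangle'$ is a polynomial in $\bk$, $k$ and $1/k$, homogeneous of degree $\Delta_{I}+\Delta_{J}-3$, where the $\Delta_{I}$ are integers.
\end{description}

To see what (G) means, take a massless scalar in de Sitter space with sound speed $c_{s}$ and write the free solution as
\begin{equation}
\phi_{\bk}(\tau)=A_{\bk}(\cos z+z\sin z)+\Pi_{\bk}\frac{\sin z-z\cos z}{k^{3}},\qquad z=c_{s}k\tau.\label{eq:APi}
\end{equation}
Both basis functions are entire in $\bk$. The data are $A$, with $\Delta=0$, and $\Pi$, with $\Delta=3$. For any number of such fields, the most general homogeneous, isotropic and scale invariant Gaussian state has
\begin{equation}
C=\begin{pmatrix}\mathsf{C}_{AA}\,k^{-3} & \mathsf{C}_{A\Pi}\\
\mathsf{C}_{\Pi A} & \mathsf{C}_{\Pi\Pi}\,k^{3}
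\end{pmatrix},\label{eq:Cscalar}
\end{equation}
where $\mathsf{C}$ is a constant, real, positive semi-definite matrix. This satisfies (G). It includes the ensemble of \cite{deAlwis}, squeezed ensembles, and arbitrary correlations between different fields such as \eqref{eq:sigma}. Conformally coupled scalars ($\Delta=1,2$) and electric and magnetic fields ($\Delta=2$) are covered in the same way.

Assumption (L) is a consequence of locality, as we show in the Appendix. It holds if the fields are free up to some time $\tau_{0}$ and afterwards obey any local equations of motion. These may contain masses, mixing, friction and time dependent couplings, on any FRW background, and need not follow from an action. The relation between $\zeta$ and the fields may be non-linear. (L) also holds in the limit $\tau_{0}\rightarrow-\infty$ for massless scalars with constant derivative couplings and arbitrary sound speeds. We call this the \emph{adiabatic case}.

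\subsection{The bispectrum and the trispectrum}

We first need a property of the state. Write $C=C_{+}+C_{-}$ for the parts even and odd in $k$, and let $D$ be the diagonal matrix with entries $(-1)^{\Delta_{I}}$. By homogeneity, reversing both $\bk$ and $k$ multiplies $C^{IJ}$ by $(-1)^{\Delta_{I}+\Delta_{J}-3}$. Reversing $k$ alone therefore turns $C(\bk)$ into $-DC(-\bk)D$. Since a covariance is a positive semi-definite Hermitian matrix at every real momentum,
\begin{equation}
2M_{+}\equiv C_{-}+C_{+}=C(\bk)\geq0,\qquad2M_{-}\equiv C_{-}-C_{+}=DC(-\bk)D\geq0.
\end{equation}
So $C_{-}=M_{+}+M_{-}\geq0$ and $C_{+}=M_{+}-M_{-}$. For any complex vectors $v$ and $e$, two applications of the Cauchy-Schwarz inequality give
\begin{equation}
|vC_{+}e^{*}|\leq\sum_{\pm}\sqrt{(vM_{\pm}v^{*})(eM_{\pm}e^{*})}\leq\sqrt{(vC_{-}v^{*})(eC_{-}e^{*})}.\label{eq:CS}
\end{equation}
In other words, a state of this kind cannot have an even correlation without an odd one at least as large.

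Now let us compute the correlators from \eqref{eq:expansion} by Wick's theorem. The contraction of the linear term with the data is
\begin{equation}
f^{I}(\bk)=e_{J}(\bk)C^{JI}(\bk).
\end{equation}
By (L) its even part is $f_{+}=eC_{+}$, and similarly $P_{-}=eC_{-}e^{*}$. The bispectrum is a sum of three terms, according to which $\zeta$ is taken to second order:
\begin{equation}
B=\beta_{1}+\beta_{2}+\beta_{3},\qquad\beta_{1}=Q_{IJ}(-\bk_{2},-\bk_{3})f^{I}(\bk_{2})f^{J}(\bk_{3}),\quad{\rm etc.}\label{eq:Bclass}
\end{equation}
Define
\begin{equation}
R_{J}(\bk_{1},\bk_{2})=Q_{IJ}(-\bk_{2},\bs)f^{I}(\bk_{2})+Q_{IJ}(-\bk_{1},\bs)f^{I}(\bk_{1}),\label{eq:R}
\end{equation}
which is the coefficient of $X_{\bs}^{J}$ in $\zeta_{\bk_{1}}\zeta_{\bk_{2}}$ after one contraction. For a triangle $\bk_{3}=-\bs$ and $f^{J}(\bk_{3})=C^{JL}(\bs)e_{L}(\bs)^{*}$, so that
\begin{equation}
\beta_{1}+\beta_{2}=R(\bk_{1},\bk_{2})\,C(\bs)\,e(\bs)^{*}.\label{eq:pair}
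\end{equation}
In the trispectrum either two of the $\zeta$'s are taken to second order or one is taken to third order. This gives
\begin{eqnarray}
T & = & R(\bk_{1},\bk_{2})\,C(\bs)\,R(\bk_{3},\bk_{4})+(t\ {\rm channel})+(u\ {\rm channel})\nonumber \\
 &  & +\,Q_{IJL}(-\bk_{2},-\bk_{3},-\bk_{4})f^{I}(\bk_{2})f^{J}(\bk_{3})f^{L}(\bk_{4})+3\ {\rm perms}.\label{eq:Tclass}
\end{eqnarray}

By (L) square roots enter these expressions only through $f$ and $C$. In particular the only factor in \eqref{eq:Tclass} which is not even in $s$ is $C(\bs)$ in the first term. Let $R^{+}$ denote \eqref{eq:R} with $f$ replaced by $f_{+}$. Then
\begin{equation}
\cT=R^{+}(\bk_{1},\bk_{2})\,C_{-}(\bs)\,R^{+}(\bk_{3},\bk_{4}).\label{eq:Tpart}
\end{equation}
Note that the third order kernel, and with it every quartic coupling, has dropped out. The relation $C(-\bk)=C(\bk)^{*}$ holds for $C_{+}$ and $C_{-}$ separately, so reversing the momenta conjugates $R^{+}$. Hence
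\begin{equation}
\cT_{12}=R^{+}C_{-}(\bs)R^{+*}\geq0.
\end{equation}
The part of \eqref{eq:pair} which is even in all three magnitudes is $R^{+}C_{+}(\bs)e^{*}$. Using \eqref{eq:CS} with $v=R^{+}$ we get
\begin{equation}
|(\beta_{1}+\beta_{2})_{+}|\leq\sqrt{P_{-}(k_{3})\,\cT_{12}}.\label{eq:channel}
\end{equation}
The individual $\beta_{j}$ are not observable. But the three pairs add up to $2B$, so on adding \eqref{eq:channel} to its two permutations we find
\begin{equation}
\boxed{\;\sqrt{P_{-}(k_{1})\,\cT_{23}}+\sqrt{P_{-}(k_{2})\,\cT_{31}}+\sqrt{P_{-}(k_{3})\,\cT_{12}}\;\geq\;2\,|B_{+}|.\;}\label{eq:main}
\end{equation}

Thus \emph{every classical theory that satisfies (L) and (G) obeys \eqref{eq:main}, for every triangle at which its kernels are finite.} Only correlators of $\zeta$ appear in this inequality. It makes no reference to the number of hidden fields, to their couplings or to the unit of action.

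\subsection{Higher point functions\label{sec:higher}}

If a symmetry forbids the bispectrum, the same argument applies at the first order that survives. Suppose that the first non-linear term in \eqref{eq:expansion} has degree $n-1$. Then $B_{n}=\sum_{j}\beta_{j}$, where $\beta_{j}$ has a factor $f$ for every leg but the $j$th, and so is even in $k_{j}$. For a set $\Sigma$ of legs, let $B_{n}^{\Sigma}$ be the part of $B_{n}$ which is even in the magnitudes in $\Sigma$ and odd in the others. Only the $\beta_{j}$ with $j\in\Sigma$ contribute to it.

For each leg $l$ the sum $\sum_{j\neq l}\beta_{j}$ has the form \eqref{eq:pair}, with $R$ now a function of the other $n-1$ momenta. The tree diagrams of $B_{2n-2}$ contain either one kernel of degree $2n-3$, or two of degree $n-1$ joined by one contraction. So if its momenta are divided into two groups of $n-1$, the part odd in the magnitude of the exchanged momentum is again $RC_{-}R$. Project each group on the parities that the legs $j\neq l$ have in $B_{n}^{\Sigma}$, evaluate at $\{\bk_{j}\}_{j\neq l}$ and $\{-\bk_{j}\}_{j\neq l}$, and call the result $\cT_{l}^{\Sigma}$. Applying \eqref{eq:CS} for each $l\in\Sigma$ and adding, we count each $\beta_{j}^{\Sigma}$ exactly $|\Sigma|-1$ times. Therefore
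\begin{equation}
\sum_{l\in\Sigma}\sqrt{P_{-}(k_{l})\,\cT_{l}^{\Sigma}}\;\geq\;(|\Sigma|-1)\,|B_{n}^{\Sigma}|.\label{eq:mainn}
\end{equation}

\subsection{Massive fields in the initial state}

For finite $\tau_{0}$ we may also add scalars that are massive from the start. For non-integer $\nu=\sqrt{9/4-m^{2}/H^{2}}$ their basis functions are $(-\tau)^{\Delta}$ times entire functions of $\bk$, with $\Delta=\frac{3}{2}\pm\nu$. So (L) still holds, but the covariance contains non-integer powers $k^{\gamma}$. The continuation of section \ref{sec:parity} multiplies these by $e^{i\pi\gamma}$, and we define the even and odd parts as those for which this factor is $+1$ and $-1$.

Suppose that the fields with non-integer $\Delta$ do not enter $\zeta$ at linear order, and that no two of their dimensions add up to an even integer. The second condition is true for generic masses. The first condition removes these fields from $f_{+}$ and the second removes them from $C_{-}$. The derivation of \eqref{eq:main} is then unchanged.

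\section{Comparison with the quantum calculation\label{sec:compare}}

\subsection{Violation by the vacuum}

Consider now a quantum theory of scalars with a local Hamiltonian, and with $\zeta$ linear in the fields. Let the state be Gaussian with symmetrized covariance \eqref{eq:Cscalar}. The interaction picture fields are $E_{I}(\bk,\tau)X_{\bk}^{I}$, with $E_{I}$ single valued, and the commutators of the $X^{I}$ are constants.

Each of the four in-in propagators is the symmetrized two point function plus a term proportional to the commutator. The latter is even in the magnitude of the momentum, and it carries all the time ordering. So the odd part of the internal line in the $s$ channel is the same for all four propagators, namely $E_{J}C_{-}^{JL}(\bs)E_{L}$. The sums over the two branches of the time contour can then be done separately at each vertex, and give
\begin{equation}
\frac{i}{\hbar}\left[V(W_{1}^{-},W_{2}^{-},E_{J})-V(W_{1}^{+},W_{2}^{+},E_{J})\right]=V(G_{1},F_{2},E_{J})+V(F_{1},G_{2},E_{J}).\label{eq:Rquantum}
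\end{equation}
The right hand side is the classical $R_{J}$ of \eqref{eq:R}, since $Q_{IJ}=V(G,E_{I},E_{J})$. Hence \eqref{eq:Tpart} receives no correction in $\hbar$ at tree level. The bispectrum on the other hand has the additional term in \eqref{eq:keldysh}, which is even in all three magnitudes. The quantum form of \eqref{eq:main} is therefore
\begin{equation}
\sum_{{\rm cyclic}}\sqrt{P_{-}(k_{3})\,\cT_{12}}\;\geq\;2\left|B_{+}+\frac{\hbar^{2}}{4}V(G_{1},G_{2},G_{3})\right|.\label{eq:quantumineq}
\end{equation}
Any violation of \eqref{eq:main} thus puts a lower bound on the size of the term proportional to $\hbar^{2}$.

The Bunch-Davies vacuum of any number of massless scalars has $\mathsf{C}_{A\Pi}=0$. So $C_{+}=0$, $F$ is odd and $R^{+}=0$, which gives
\begin{equation}
\cT^{{\rm vac}}=0,\qquad B_{+}^{{\rm vac}}=-\frac{\hbar^{2}}{4}V(G_{1},G_{2},G_{3}).\label{eq:violation}
\end{equation}
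In the running example
\begin{equation}
B_{+}^{{\rm vac}}=-\frac{\hbar^{2}H^{5}}{4}\int d\tau\,\lambda(\tau)\,\tau^{2}\prod_{j=1}^{3}\frac{\sin k_{j}\tau}{k_{j}}.\label{eq:Bplusint}
\end{equation}
If $\lambda$ has one sign and is switched on at a finite $\tau_{0}$, the integrand has one sign when all $k_{j}|\tau_{0}|<\pi$. So $B_{+}^{{\rm vac}}$ is non-zero there, and by analyticity it is non-zero for almost all triangles. The inequality is then violated in just the situation of finite duration where, as noted in \cite{Ballesteros}, folded poles are of no help.

In the adiabatic case $B$ is a rational function of degree $-6$, so that
\begin{equation}
B_{+}=\frac{1}{4}\left[B(k_{1},k_{2},k_{3})+B(-k_{1},k_{2},k_{3})+B(k_{1},-k_{2},k_{3})+B(k_{1},k_{2},-k_{3})\right].\label{eq:Bplus}
\end{equation}
If $B$ has a pole at $k_{T}=0$ and no folded poles, only the first term is singular at $k_{T}=0$. Thus $B_{+}\neq0$ for every vacuum bispectrum with a total energy pole, whatever the cubic vertex.

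We conclude that \emph{whenever $V(G_{1},G_{2},G_{3})$ does not vanish identically, no classical theory satisfying (L) and (G) reproduces both the bispectrum and the trispectrum of the vacuum.}

The inequality \eqref{eq:mainn} with $|\Sigma|=3$ is violated in the same way. The analogue of \eqref{eq:Rquantum} contains only odd numbers of factors $G$. In the vacuum it therefore has no part with exactly two even legs, and $\cT_{l}^{\Sigma}=0$. But $B_{n}^{\Sigma}=-\frac{1}{4}\hbar^{2}V(G,G,G,F,\ldots,F)$, which is non-zero for instance for $\dot{\phi}^{4}$.

\subsection{Saturation and the size of the effect}

For the rest of the comparison we take the adiabatic case, with the state \eqref{eq:Cscalar}. Here $Q_{IJ}$ is a rational function of the squares of the three magnitudes, homogeneous of degree $-\Delta_{I}-\Delta_{J}$. Such a function cannot have odd degree, so $Q_{A\Pi}=0$. Since $f^{A}$ is odd and $f^{\Pi}$ is even, it follows that
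\begin{equation}
R_{A}^{+}=0,\qquad R_{\Pi}^{+}=R_{\Pi}.\label{eq:selection}
\end{equation}

In the theory of section \ref{sec:mimic}, comparing \eqref{eq:sigma} with \eqref{eq:APi} gives $\Pi_{\sigma}=k^{3}A_{\phi}$, while $\Pi_{\phi}$ is uncorrelated with $A_{\phi}$. So the only component of $f_{+}$ is $f^{\Pi_{\sigma}}=k^{3}P$. The only vertex that contributes to $R^{+}$ is then $\phi\sigma\sigma$, and by \eqref{eq:selection} $R^{+}$ has only a $\Pi_{\sigma}$ component. The three terms $(\beta_{j})_{+}$ are each equal to $-\frac{1}{12}\cA^{2}V(G_{1},G_{2},G_{3})$, so \eqref{eq:pair} gives $R_{\Pi_{\sigma}}^{+}s^{3}P(s)=\frac{2}{3}B_{+}(k_{1},k_{2},s)$. The variance of $\Pi_{\sigma}$ is $s^{6}P(s)$, and \eqref{eq:Tpart} becomes
\begin{equation}
\cT=\frac{4}{9}\,\frac{B_{+}(k_{1},k_{2},s)\,B_{+}(k_{3},k_{4},s)}{P(s)}.
\end{equation}
This turns \eqref{eq:main} into an equality for every triangle. The factor of 2 in the inequality is therefore the best possible.

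For the running example
\begin{equation}
B_{+}^{{\rm vac}}=\frac{\lambda\hbar^{2}H^{5}}{8k_{1}k_{2}k_{3}}\left[\frac{1}{k_{T}^{3}}-\sum_{j}\frac{1}{(k_{T}-2k_{j})^{3}}\right],
\end{equation}
which is $-20B^{{\rm vac}}$ for an equilateral triangle. Let $f_{NL}$ be defined as usual by $B(k,k,k)=\frac{18}{5}f_{NL}P^{2}(k)$. Any isotropic classical theory in our class with this bispectrum and a scale invariant spectrum must then have
\begin{equation}
\cT_{12}\geq(48f_{NL})^{2}P^{3}(k)\qquad{\rm at}\quad k_{1}=k_{2}=s=k,
\end{equation}
where the vacuum value is zero.

\subsection{Folded poles}

We can now see what remains of the criterion of \cite{GreenPorto}. Take a classical theory in the adiabatic case. Suppose that $B$ has a pole of order $p\geq1$ at $k_{T}=0$ and no folded poles. By \eqref{eq:Bplus} $B_{+}$ has a pole of order $p$ at $k_{T}=0$. The function $(\beta_{1}+\beta_{2})_{+}$ of $k_{1},k_{2},s$ has cyclic sum $2B_{+}$, so it has a pole of order at least $p$ at $k_{1}+k_{2}+s=0$. Being even, it has one of the same order at $k_{1}-k_{2}=s$.

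From \eqref{eq:Tclass} the whole of the part of $T$ that is odd in $s$ is
\begin{equation}
\frac{1}{2}\left[T(s)-T(-s)\right]=\sum_{\mu}s^{\mp3}\rho_{\mu}(k_{1},k_{2},s)\,\rho_{\mu}(k_{3},k_{4},s).\label{eq:gram}
\end{equation}
Here the real rational functions $\rho_{\mu}$ are the components of $\mathsf{C}_{AA}^{1/2}R_{A}$ (upper sign) and of $\mathsf{C}_{\Pi\Pi}^{1/2}R_{\Pi}$ (lower sign). Let $p'$ be the highest order of their poles at $k_{1}-k_{2}=s$. By \eqref{eq:channel} and \eqref{eq:selection} we have $p'\geq p$. The coefficient of $(k_{1}-k_{2}-s)^{-p'}(k_{3}-k_{4}-s)^{-p'}$ in \eqref{eq:gram} cannot vanish, because at $k_{4}=k_{2}$ it is a sum of squares, not all zero, with positive weights. Hence $T$ has a pole of order at least $p$ at $k_{1}-k_{2}=s$ or at $k_{1}-k_{2}=-s$. By symmetry in the first two legs it has both.

Thus \emph{if a classical theory of this kind has a total energy pole of order $p$ in the bispectrum and no folded pole there, its trispectrum has a pole of order at least $p$ at $s=|k_{1}-k_{2}|$.} This is the physical configuration in which $\bk_{1}$ and $\bk_{2}$ are antiparallel. Hidden fields can move the folded pole from the three to the four point function, but they cannot remove it from both.

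\subsection{Noise and non-Gaussian sources\label{sec:noise}}

Assumption (G) excludes noise that is injected during the evolution, as in warm or dissipative inflation \cite{LopezNacir,OpenEFT}. Some restriction of this kind is necessary, as the following variant of the particle production models of \cite{Mirbabayi,Munchmeyer} shows.

For $\tau_{f}=0$ the de Sitter Green function \eqref{eq:wG} is the Fourier transform of $(H^{2}/4\pi)\,\theta(|\tau|-|\bx|)$. Couple $\phi$ to a comoving point source with strength $(2\pi\alpha/H)\,{\rm sech}^{2}\ln(|\tau|/\ell)$ per unit proper time, that is, a pulse lasting about one Hubble time. Integrating the strength over the times $|\tau|>r$, we find that it leaves the profile $\alpha\ell^{2}/(\ell^{2}+r^{2})$ at distance $r$. The Fourier transform of this profile is $2\pi^{2}\alpha\ell^{2}e^{-k\ell}/k$.

Now let the pulses form a Poisson process with constant density in proper four volume, $N\,d^{3}x\,d\ell/\ell^{4}$. Give them independent bounded amplitudes $\alpha$ with zero mean and non-zero third moment. The cumulants of a Poisson sum are the integrals of products of the profile against the density, so
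\begin{equation}
B_{n}=N(2\pi^{2})^{n}\overline{\alpha^{n}}\int_{0}^{\infty}\frac{d\ell}{\ell^{4}}\prod_{j=1}^{n}\frac{\ell^{2}e^{-k_{j}\ell}}{k_{j}}=\frac{N(2\pi^{2})^{n}\,\overline{\alpha^{n}}\,(2n-4)!}{k_{1}\cdots k_{n}\,k_{T}^{2n-3}}.
\end{equation}
The spectrum is scale invariant, the bispectrum has the vacuum shape in \eqref{eq:example}, and $\cT=0$. So this causal classical model violates \eqref{eq:main}, and it has no folded pole in any correlator. It is not a complete imitation of the vacuum, since its trispectrum has no exchange term.

\section{Conclusions}

We have asked at what order a classical Gaussian ensemble, with arbitrary hidden fields and an arbitrary unit of action, first differs from the quantum vacuum. Within the class defined by (L) and (G), and for generic cubic interactions, the answer is the tree level trispectrum. The bispectrum cannot decide the question, because the local theory \eqref{eq:mimic} reproduces it exactly. In particular a unit of action much larger than $\hbar$, as proposed in \cite{deAlwis}, is compatible with a bispectrum of the standard shape and with the standard $f_{NL}$. But one does not have to go to loops to see a difference. The hidden fluctuations that imitate the commutator term are themselves exchanged in the four point function, and \eqref{eq:main} gives the smallest contribution that they can make.

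These results have definite limits. They hold at tree level. Like the folded pole criterion they concern the exact functional form of the correlators, so that applying \eqref{eq:main} to data would require fitting analytic templates, and we have made no forecast. We have not treated massive fields that interact from the infinite past, or fields of non-integer dimension that mix linearly with $\zeta$. Finally the inequality can fail for non-Gaussian sources. Whether a local theory with such sources can reproduce the full vacuum trispectrum remains open.

\section*{Appendix 1 Locality and the infinite past}

Here we establish (L) in the two cases stated in section \ref{sec:ineq}.

Suppose first that the fields are free until $\tau_{0}$. Collect the fields and their velocities in a vector $Z$. By \eqref{eq:APi}, and similarly for the other fields mentioned there, $Z_{\bk}(\tau_{0})$ is a linear combination of the $X_{\bk}^{I}$ with entire coefficients. For $\tau_{0}\leq\tau\leq\tau_{f}$ a local and translation invariant equation of motion has the form
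\begin{equation}
Z_{\bk}'=m(\bk,\tau)Z_{\bk}+\frac{1}{2}\int m_{2}(\bp,\bq,\tau)Z_{\bp}Z_{\bq}+\ldots,
\end{equation}
where $m,m_{2},\ldots$ are polynomials in the Cartesian components of the momenta, with coefficients that are piecewise continuous in $\tau$. The series for the time ordered exponential of $m$ converges uniformly on compact sets of complex momenta, so the linear propagator is entire. Each higher order of the solution is an integral of products of such propagators and polynomials over a bounded range of times, and is entire as well. This remains true of any local function of $Z(\tau_{f})$ and its gradients, which proves (L). It also survives the limit $\tau_{f}\rightarrow0$ whenever the convergence is locally uniform. Inverse Laplacians, such as arise from solving the gravitational constraints, only add singularities at which the kernels do not branch.

Now consider the adiabatic case. The fields are massless scalars, and $\zeta$ is a fixed linear combination of their values at $\tau=0$. The interaction Hamiltonian is rotation invariant, has constant couplings, and every field in it is differentiated. We treat $A$ and $\Pi$ in \eqref{eq:APi} as interaction picture variables. Their Poisson bracket is constant, and they obey $X'=\{X,H_{I}\}$.

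Each vertex has a factor $a^{4}\propto\tau^{-4}$. Each $\dot{\phi}$ supplies a factor $\tau^{2}$ and each physical gradient a factor $\tau$. A vertex with four or more legs therefore has no negative power of $\tau$. For three legs the only possible exception has exactly three gradients and no time derivative, and this vanishes by rotation invariance and momentum conservation. So every vertex is a finite sum of terms $\tau^{j}e^{i\omega\tau}$ with $j\geq0$ and rational coefficients, where $\omega$ is a signed sum of the frequencies of the legs. The sum is even in every magnitude, because the basis functions are. The rest of the argument uses only this property and scale invariance, and applies equally to non-Hamiltonian vertices of the same form.

Multiply the couplings by $\chi(\epsilon\tau)$, where $\chi$ is smooth, has compact support and equals one near the origin. For $\omega\neq0$ and any smooth $g$ of compact support, $M$ integrations by parts give
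\begin{equation}
\int_{-\infty}^{\tau}d\tilde{\tau}\,\tilde{\tau}^{j}g(\epsilon\tilde{\tau})e^{i\omega\tilde{\tau}}=e^{i\omega\tau}\sum_{l=0}^{M-1}\frac{(-1)^{l}}{(i\omega)^{l+1}}\frac{d^{l}}{d\tau^{l}}\left[\tau^{j}g(\epsilon\tau)\right]+O(\epsilon^{M-j-1}),
\end{equation}
uniformly in $\tau$. The terms of the sum have the same form as the integrand, so the formula can be applied again to nested integrals. The frequencies that then occur are non-zero for generic momenta. The later integrations extend over $|\tau|\lesssim1/\epsilon$ and cost a fixed power of $1/\epsilon$, so the remainders go to zero if $M$ is taken large enough. At the final time $\tau=0$ all derivatives of $\chi$ vanish.

The limit $\epsilon\rightarrow0$ therefore exists away from the resonances $\omega=0$, and does not depend on $\chi$.\footnote{The dependence on the initial time found in \cite{Ballesteros} arises for a sharp start. That situation, with Gaussian data, is covered by the first part of this Appendix.} It is obtained by replacing each integral by the unique antiderivative which is a sum of polynomials times exponentials of non-zero frequency. By uniqueness this operation commutes with reversing the sign of any magnitude. The kernels are thus rational and even in all the magnitudes, which means that they are rational functions of the Cartesian components. This is (L). The same operation commutes with the rescaling $\bk\rightarrow\Lambda\bk$, $\tau\rightarrow\tau/\Lambda$. Hence $Q_{IJ}$ is homogeneous of degree $-\Delta_{I}-\Delta_{J}$, as was used in \eqref{eq:selection}.

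\end{document}
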